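\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gq}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A Short Construction of Nontrivial $t$-Designs\\
over Finite Fields for All $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A family of $k$-dimensional subspaces of $\F_q^n$ that covers every
$t$-dimensional subspace exactly $\lambda$ times is known as a
$t$-$(n,k,\lambda)$ design over $\F_q$. Fazeli, Lovett, and Vardy showed
that nontrivial designs of this kind, with no block repeated, exist for all
$t$ and $q$ when $k>12(t+1)$ and $n\ge ckt$. Their proof rests on a
probabilistic theorem of Kuperberg, Lovett, and Peled. We give a short proof
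that needs only linear algebra and the bound on the number of roots of a
polynomial. It constructs the designs explicitly, for all $k\ge 3t$ and
$n\ge 3kt$, with at most $q^{3tn}$ blocks.
\end{abstract}

\section{Introduction}

In a \emph{$t$-$(n,k,\lambda)$ combinatorial design}, some $k$-subsets of an
$n$-set, the \emph{blocks}, are chosen so as to cover every $t$-subset
exactly $\lambda$ times. One can always achieve this by choosing all the
$k$-subsets, and it is not hard to find other examples if blocks may be
repeated. Teirlinck~\cite{Tei87} proved that for every $t$ there are examples
which do neither.

Cameron~\cite{Cam74} and Delsarte~\cite{Del76} considered the same notion
with subspaces in place of subsets. Let us call a subspace of dimension $k$ a
\emph{$k$-subspace}. A \emph{$t$-$(n,k,\lambda)$ design over $\F_q$} is a
family of $k$-subspaces of $\F_q^n$, again called blocks, that covers every
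$t$-subspace exactly $\lambda\ge1$ times. The design is \emph{simple} if its
blocks are distinct, and \emph{nontrivial} if some $k$-subspace is not a
block.

Simple nontrivial designs over $\F_q$ were constructed for $t=2$ by
Thomas~\cite{Tho87}, and for $t=3$ by Braun, Kerber, and Laue~\cite{BKL05}.
The general case was settled by Fazeli, Lovett, and Vardy~\cite{FLV14}. They
proved that such designs, with at most $q^{12(t+1)n}$ blocks, exist for all
$q$ and $t$ whenever $k>12(t+1)$ and $n\ge ckt$, where $c$ is a large absolute
constant. Their argument verifies the hypotheses of a theorem of Kuperberg,
Lovett, and Peled~\cite{KLP17}, which in turn is proved by Fourier analysis of
a random walk on a lattice. Later, Keevash, Sah, and Sawhney~\cite{KSS22} used
absorption, in a much longer proof, to obtain simple designs for any fixed
$k>t$ and $\lambda$, and all sufficiently large $n$ that satisfy the necessary
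divisibility conditions. We know of no other proof for general $t$. In this
paper, we prove the following by a direct construction.

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power, let $t\ge1$, and suppose that
\begin{equation}
\label{eq:range}
k>2t \qquad\text{and}\qquad n\ \ge\ 2k+\frac{kt^2}{k-2t}.
\end{equation}
Then, for some $\lambda$, there is a simple nontrivial $t$-$(n,k,\lambda)$
design over $\F_q$ with at most $q^{2tn+kt^2}$ blocks. In particular, for all
$k\ge3t$ and $n\ge 3kt$ there is such a design with at most $q^{3tn}$ blocks.
\end{theorem}

The last sentence contains the theorem of~\cite{FLV14}, with $c=3$. The idea
of the proof is to fix a subspace $Y$ of codimension $k$, and to sort all
subspaces by the dimension in which they meet $Y$. We split the $k$-subspaces
that meet $Y$ in dimension $j\le t$ into many small \emph{layers}. The number
of times that a layer covers a $t$-subspace $T$ depends only on $j$ and on
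$\dim(T\cap Y)$. It then remains to decide how many layers to take for each
$j$, and this is a triangular system of $t+1$ linear equations. The
construction also answers the request in~\cite{FLV14} for an efficient
algorithm, in the sense that it lists the blocks in time nearly linear in
their number.

The ingredients are known. The layers are built from the rank-metric codes of
Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. The earlier work closest to
ours is that of Etzion and Silberstein~\cite{ES13}, who showed that the
subspaces obtained by lifting such a code cover exactly once every
$t$-subspace meeting $Y$ trivially. This is the case $j=0$ of our layers. We
group subspaces into the \emph{joins} of Braun, Kiermaier, Kohnert, and
Laue~\cite{BKKL17}. Assembling a design from ready-made families by solving a
linear system goes back to Kramer and Mesner~\cite{KM76}. Triangular systems
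indexed by intersection dimensions occur in~\cite{KP15} and in~\cite{FLV14},
and we follow the latter in clearing denominators with a determinant. What
appears to be new is the use of layers for all $j\le t$ together, to get an
exact design with distinct blocks. No result of these papers is assumed below.

Section~\ref{sec:prelim} collects basic facts about subspaces, and
Section~\ref{sec:gab} proves the one property of Gabidulin codes that we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, apart from two
short calculations that are carried out in Section~\ref{sec:technical}.

\section{Preliminaries}
\label{sec:prelim}

All vector spaces and linear maps are over $\F_q$. For $0\le b\le a$, a space
of dimension $a$ has
\[
\Gq{a}{b}\ =\ \Gq{a}{a-b}\ =\ \prod_{r=0}^{b-1}\frac{q^{a-r}-1}{q^{b-r}-1}
\]
subspaces of dimension $b$. Passing to a quotient shows that
$\Gq{a-s}{b-s}=\Gq{a-s}{a-b}$ of them contain a given $s$-subspace, for
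$s\le b$. Crude estimates of these numbers will be enough.

\begin{lemma}
\label{lem:bounds}
For $0\le b\le a$, we have
\[
\Gq{a}{b}\le q^{ab}
\qquad\text{and}\qquad
q^{b}\ \le\ \Gq{a+1}{b}\bigg/\Gq{a}{b}\ \le\ q^{b+1}.
\]
\end{lemma}

\begin{proof}
The first bound holds because a $b$-subspace is spanned by $b$ vectors. The
ratio equals $(q^{a+1}-1)/(q^{a+1-b}-1)$, which lies between
$(q^{a+1}-q^b)/(q^{a+1-b}-1)=q^b$ and $q^{a+1}/q^{a-b}=q^{b+1}$.
\end{proof}

Throughout, we put $m=n-k$ and fix a decomposition $\F_q^n=X\oplus Y$ with
$\dim X=k$ and $\dim Y=m$. The \emph{type} of a subspace $U$ is
$\dim(U\cap Y)$. Given subspaces $A\subseteq X$ and $B\subseteq Y$ and a
linear map $f\colon A\to Y/B$, we regard each $f(v)$ as a coset of $B$ and
define
\[
U(A,B,f)\ =\ \{\,v+y \ :\ v\in A,\ y\in f(v)\,\}.
\]
This is a subspace of dimension $\dim A+\dim B$ and of type $\dim B$.

\begin{lemma}
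\label{lem:triples}
Every subspace of\/ $\F_q^n$ equals $U(A,B,f)$ for exactly one triple
$(A,B,f)$. Moreover, $U(A',B',f')\subseteq U(A,B,f)$ if and only if
\[
A'\subseteq A,\qquad B'\subseteq B,\qquad\text{and}\qquad
f(v)=f'(v)+B\ \text{ for all } v\in A'.
\]
\end{lemma}

\begin{proof}
Given a subspace $U$, we are forced to take for $A$ the projection of $U$ to
$X$ along $Y$, and to take $B=U\cap Y$ and $f(v)=\{y\in Y: v+y\in U\}$. This
set is a coset of $B$ that depends linearly on $v\in A$, so the triple is
valid and yields $U$. The inclusion in the lemma means that $A'\subseteq A$ and
$f'(v)\subseteq f(v)$ for all $v\in A'$. For $v=0$, this says that
$B'\subseteq B$. In that case, $f'(v)+B$ is the only coset of $B$ containing
$f'(v)$.
\end{proof}

\section{Gabidulin codes}
\label{sec:gab}

Our main tool splits the linear maps between two spaces into small classes,
each of which is evenly distributed on every subspace of dimension at most
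$t$. The classes are the cosets of a Gabidulin code~\cite{Del78,Gab85}, and
the proof is the usual interpolation argument.

\begin{lemma}
\label{lem:gab}
Let $A$ and $C$ be vector spaces with $t\le\dim A\le\dim C$. The linear maps
$A\to C$ can be partitioned into $|C|^{\dim A-t}$ classes with the following
property. If $S$ is an $s$-subspace of $A$ with $s\le t$, then every linear
map $g\colon S\to C$ has exactly $|C|^{t-s}$ extensions in each class.
\end{lemma}

\begin{proof}
Identify $C$ with the extension field of $\F_q$ of order $|C|$, and $A$ with a
subspace of $C$. We claim that for any $s$-subspace $S$ of $C$, every linear
map $S\to C$ can be written as
\[
z\ \longmapsto\ c_0z+c_1z^q+\cdots+c_{s-1}z^{q^{s-1}}
\]
for unique $c_0,\ldots,c_{s-1}\in C$. Indeed, these $|C|^s$ polynomials define
linear maps. No two of them agree on $S$, since their difference has degree
less than $q^s=|S|$. As there are exactly $|C|^s$ linear maps $S\to C$, the
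claim follows.

Let $a=\dim A$. By the claim, a linear map $A\to C$ is specified by its
coefficients $c_0,\ldots,c_{a-1}$. Put two maps in the same class if they have
the same $c_t,\ldots,c_{a-1}$. Now fix a class and a map $g\colon S\to C$ as
in the lemma. For each of the $|C|^{t-s}$ choices of $c_s,\ldots,c_{t-1}$,
apply the claim to the map $z\mapsto g(z)-\sum_{r=s}^{a-1}c_rz^{q^r}$ on $S$.
It shows that exactly one choice of $c_0,\ldots,c_{s-1}$ gives an extension
of~$g$.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

From now on we assume \eqref{eq:range}, which implies
\begin{equation}
\label{eq:assume}
m\ge k>2t \qquad\text{and}\qquad kt^2\le(k-2t)(m-t).
\end{equation}
We first define the layers. Fix $j\in\{0,1,\ldots,t\}$. By
Lemma~\ref{lem:triples}, the $k$-subspaces of type $j$ are the spaces
$U(A,B,f)$ with $\dim A=k-j$ and $\dim B=j$. For every such pair $(A,B)$, we
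apply Lemma~\ref{lem:gab} to $A$ and $C=Y/B$, as we may since
$t\le k-j\le m-j$. This splits the maps $f\colon A\to Y/B$ into
\[
L_j\ =\ q^{(k-t-j)(m-j)}
\]
classes, which we number $1,2,\ldots,L_j$ in any order. The $r$-th
\emph{layer of type $j$} consists of the spaces $U(A,B,f)$, where $(A,B)$
ranges over all these pairs and $f$ ranges over the $r$-th class for $(A,B)$.
Distinct layers are disjoint, by the uniqueness in Lemma~\ref{lem:triples}.
The next lemma, proved in Section~\ref{sec:technical}, shows that a layer
treats all $t$-subspaces of a given type alike.

\begin{lemma}
\label{lem:count}
Let $0\le i,j\le t$. Every $t$-subspace of type $i$ lies in exactly $d_{i,j}$
members of each layer of type $j$, where $d_{i,j}=0$ for $i>j$, and
\[
d_{i,j}\ =\ \Gq{k-t+i}{j}\,\Gq{m-i}{m-j}\,q^{i(m-j)}
\qquad\text{for } i\le j.
\]
\end{lemma}

Suppose that we take $x_j$ distinct layers of type $j$, for $j=0,1,\ldots,t$.
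By Lemma~\ref{lem:count}, their union is a simple $t$-$(n,k,\lambda)$ design
provided that
\begin{equation}
\label{eq:system}
\sum_{j=i}^{t}d_{i,j}\,x_j\ =\ \lambda
\qquad\text{for } i=0,1,\ldots,t.
\end{equation}
This system is triangular with a positive diagonal, so it has a unique
rational solution for each $\lambda$. Our task is to choose $\lambda\ge1$ so
that every $x_j$ is an integer between $0$ and $L_j$.

\subsection{The number of layers of each type}

We choose
\begin{equation}
\label{eq:lambda}
\lambda\ =\ q^{t(m-t)}\Delta,
\qquad\text{where}\qquad
\Delta\ =\ \prod_{i=0}^{t}\Gq{k-t+i}{i}\,q^{i(t-i)},
\end{equation}
and let $x_0,\ldots,x_t$ solve \eqref{eq:system}. We need two estimates, whose
proofs are also in Section~\ref{sec:technical}.

\begin{lemma}
\label{lem:estimates}
We have $\Delta\le q^{kt^2}$, and $d_{i,j}\le d_{i+1,j}$ whenever
$0\le i<j\le t$.
\end{lemma}

\paragraph{Integrality.}
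Divide equation $i$ of \eqref{eq:system} by $q^{i(m-t)}$. The coefficients
remain integers, since $j\le t$, and the diagonal coefficient becomes
$\Gq{k-t+i}{i}q^{i(t-i)}$. The new system therefore has determinant $\Delta$.
Its right-hand sides $q^{(t-i)(m-t)}\Delta$ are multiples of $\Delta$, so
every $x_j$ is an integer by Cramer's rule.

\paragraph{Lower bound.}
The last equation gives $x_t>0$. For $i<t$, comparing equations $i$ and $i+1$
gives
\[
d_{i,i}\,x_i\ =\ \sum_{j=i+1}^{t}\bigl(d_{i+1,j}-d_{i,j}\bigr)\,x_j .
\]
By Lemma~\ref{lem:estimates} and downward induction on $i$, every $x_i$ is
nonnegative.

\paragraph{Upper bound.}
All terms in \eqref{eq:system} are now known to be nonnegative, so
$d_{j,j}x_j\le\lambda$. Furthermore, $d_{j,j}\ge q^{j(m-j)}$, while
Lemma~\ref{lem:estimates} and \eqref{eq:assume} give
\[
\lambda\ \le\ q^{t(m-t)+kt^2}\ \le\ q^{(k-t)(m-t)}\ \le\ q^{(k-t)(m-j)}.
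\]
Hence $x_j\le q^{(k-t-j)(m-j)}=L_j$.

\subsection{Putting the pieces together}

The union of the first $x_j$ layers of type $j$, over $j=0,1,\ldots,t$, is
thus a simple $t$-$(n,k,\lambda)$ design over $\F_q$. It is nontrivial,
because its blocks have type at most $t$, whereas $Y$ contains a $k$-subspace,
which has type $k>t$. Since every block contains a $t$-subspace, the number
$N$ of blocks satisfies
\[
N\ \le\ \lambda\Gq{n}{t}\ \le\ q^{t(m-t)+kt^2}\,q^{tn}\ \le\ q^{2tn+kt^2}.
\]
Finally, let $k\ge3t$ and $n\ge3kt$. Then $k-2t\ge t$, so that
$2k+kt^2/(k-2t)\le 2k+kt\le n$ and \eqref{eq:range} holds. Also $kt^2\le tn$,
so $N\le q^{3tn}$. This proves Theorem~\ref{thm:main}.\qed

\bigskip
We remark that the blocks can be listed deterministically with
$N\cdot\mathrm{poly}(n,\log q)$ bit operations and operations in $\F_q$. The
integers $x_j$ are found by back substitution. The fields of order $q^{m-j}$
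can be set up by exhaustive search for irreducible polynomials. This is within
the time bound, since the blocks cover $\F_q^n$ and so $N\ge q^m$. For each
$j$ with $x_j>0$, one then runs through the pairs $(A,B)$ in echelon form, the
first $x_j$ values of $(c_t,\ldots,c_{k-j-1})$, and all values of
$(c_0,\ldots,c_{t-1})$. Each step produces a new block.

\section{Proof of the technical lemmas}
\label{sec:technical}

It remains to carry out the count in Lemma~\ref{lem:count} and the estimates
in Lemma~\ref{lem:estimates}.

\subsection{Proof of Lemma~\ref{lem:count}}

Write the given $t$-subspace as $T=U(A',B',f')$, with $\dim A'=t-i$ and
$\dim B'=i$. We use Lemma~\ref{lem:triples} to count the members $U(A,B,f)$ of
the layer that contain $T$. If $i>j$ there are none, since $B$ cannot contain
$B'$. If $i\le j$, we choose $A$, $B$, and $f$ in turn.
\begin{itemize}
\item The space $A$ has codimension $j$ in $X$ and must contain $A'$. There
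are $\Gq{k-t+i}{j}$ choices.
\item The space $B$ has codimension $m-j$ in $Y$ and must contain $B'$. There
are $\Gq{m-i}{m-j}$ choices.
\item The map $f$ must lie in the prescribed class for $(A,B)$, and must
extend the linear map $v\mapsto f'(v)+B$ from $A'$ to $Y/B$. By
Lemma~\ref{lem:gab} with $s=t-i$, there are $|Y/B|^{i}=q^{i(m-j)}$ choices.
\end{itemize}
The product of these three numbers is $d_{i,j}$.\qed

\subsection{Proof of Lemma~\ref{lem:estimates}}

By the first bound in Lemma~\ref{lem:bounds}, the $i$-th factor of $\Delta$ in
\eqref{eq:lambda} is at most $q^{i(k-t+i)+i(t-i)}=q^{ik}$. Hence
$\Delta\le q^{kt(t+1)/2}\le q^{kt^2}$. Next, let $0\le i<j\le t$. Then
$j\le k-t+i$ and $m-j\le m-i-1$, so the bounds on ratios in
Lemma~\ref{lem:bounds} apply and give
\[
\frac{d_{i+1,j}}{d_{i,j}}
\ =\
\frac{\displaystyle\Gq{k-t+i+1}{j}}{\displaystyle\Gq{k-t+i}{j}}\cdot
\frac{\displaystyle\Gq{m-i-1}{m-j}}{\displaystyle\Gq{m-i}{m-j}}\cdot q^{m-j}
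\ \ge\ q^{j}\cdot q^{-(m-j+1)}\cdot q^{m-j}\ =\ q^{j-1}.
\]
This is at least $1$, since $j\ge1$.\qed

\end{document}
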